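# Vacuum Polarization by Multiple Cosmic Strings to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum stress tensor of massless scalar and spinor fields around parallel cosmic strings is studied to all orders in the tensions. Every order is finite. The term of order $n$, and the error made by stopping before it, are at most $(CA\log(n+1))^n/d^4$, where $A$ is the total absolute deficit and $d$ is the distance to the nearest string. The constant does not depend on the number, signs or positions of the strings, and the logarithm is optimal for the non-conformal scalar field. For each finite configuration the series converges to the exact tensor when $A$ is small enough. The first-order dipole law is shown to be the exact leading term at finite tension.

PACS numbers: 98.80.Cq, 04.62.+v

## 1 Introduction

A straight cosmic string [1] polarizes the vacuum although space-time is flat outside its core. For one string the stress tensor is known exactly [2]. For several parallel strings [3] it has been studied by expanding in the tensions. Aliev [4] observed that, at first order, the pole of the loop integral is removed by a zero of the Fourier transform. Hortaçsu and Özdemir [5] extended this observation to a class of locally flat metrics and computed the scalar and spinor energy densities of a string dipole.

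The second-order terms give a Casimir force between the strings [6,7]. Bordag and Muñoz-Castañeda [8] went further by treating one string exactly and a second to first order. Large-distance expansions of two-dimensional partition functions with conical points are also available [9]. The exact tensor is finite away from the strings on general grounds [10]. This does not tell us whether the higher terms of the expansion exist, how large they are, or whether they add up to the exact answer. I know of no error bound for a general configuration, even at first order.

This note answers these questions for any finite system of deficit and excess angles. It also removes the assumption of small tension from the dipole law of [5]. The standard tools used are exponential weights [11], exterior complex scaling [12], and Jensen's inequality for logarithmic potentials, as in [13].

Section 2 describes the metrics and states the results. Section 3 proves them for the scalar field, and Section 4 treats the spinor field. Some remarks close the note.

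## 2 The metrics

With $z=x_1+ix_2$, take

$$ds^2=dt^2-dx_3^2-e^{2u}|dz|^2,\qquad u=-\int\log\Big|1-\frac z\zeta\Big|\,d\nu(\zeta),\qquad \nu=\sum_{j=1}^Na_j\delta_{z_j}. \tag{1}$$

These are the static metrics of [5] with finitely many conical points. String $j$ has cone angle $2\pi(1-a_j)$, where $a_j=4G\mu_j$ may have either sign. Assume $a_j<1$ and $\sum a_j<1$.

The observer is at $z=0$, where $u=0$. Adding a constant to $u$ only multiplies the results by $e^{-4u(0)}$. Put

$$A=\sum|a_j|,\qquad d=\min|z_j|,$$

and let $\Lambda$ be the ratio of the largest to the smallest distance among $0,z_1,\dots,z_N$.

Let $T$ be any component of the renormalized vacuum stress tensor at the observer. The field is either a real scalar, with coupling $\xi$ in its stress tensor, or a four-component Dirac field. Let $T^{(n)}$ be the term of degree $n$ in the $a_j$, at fixed $z_j$. By linearity, the one-string solutions [2,6] give

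$$T^{(1)}_{00}=-\kappa\sum_j\frac{a_j}{|z_j|^4},\qquad \kappa_{\rm scalar}=\frac{20\xi-3}{120\pi^2},\qquad\kappa_{\rm Dirac}=\frac1{60\pi^2}. \tag{2}$$

Below, $c$ and $C$ are positive constants which may change from line to line. In (A) and (B) they depend only on $\xi$.

**(A) All orders.** *Every $T^{(n)}$ exists and is finite. For $A\le c$ and all $n\ge1$,*

$$|T^{(n)}|+\Big|T-\sum_{k=1}^{n-1}T^{(k)}\Big|\le\frac{\big(CA\log(n+1)\big)^n}{d^4}. \tag{3}$$

Choosing $n$ so that $CA\log(n+1)\approx1/e$ gives an error of at most $\exp(-e^{c/A})/d^4$, whatever the configuration.

**(B) Convergence.** *If $A\log2\Lambda\le c$, then $\sum_nT^{(n)}$ converges to $T$, and*

$$|T^{(n)}|\le(CA\log2\Lambda)^n/d^4. \tag{4}$$

**(C) Optimality.** *For the scalar field with $\xi\ne1/6$, the factor $\log(n+1)$ in (3) cannot be replaced by any sequence that is $o(\log n)$.*

In the last statement the origin is moved to the strings, and the observer is at a fixed $z\neq0$.

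**(D) The dipole at finite tension.** *Fix $a_1,\dots,a_N<1$ with $\sum a_j=0$, and fix $b<1$. Place the $N$ strings within $O(\alpha)$ of the origin, at mutual distances comparable to $\alpha$. Place a further string with deficit parameter $b$, possibly zero, at a distance comparable to $1/\alpha$. Normalize $u$ so that $u(z)=O(\alpha)$, and put $p=\sum_{j=1}^N a_jz_j$. Then for every $\varepsilon>0$, as $\alpha\to0$,*

$$T_{00}(z)=-4\kappa\,\frac{\operatorname{Re}(p\bar z)}{|z|^6}+O(\alpha^{2-\varepsilon}). \tag{5}$$

The example of [5] is $e^u=|1+\alpha(z-1/z)|^{-\beta}$. It has strings $\beta$, $-\beta$, $\beta$ at $\alpha+O(\alpha^3)$, $0$ and $-1/\alpha+O(\alpha)$. Thus, for every $-1<\beta<1$,

$$T_{00}=-4\kappa\,\alpha\beta\,\frac{x_1}{|z|^6}+O(\alpha^{2-\varepsilon}). \tag{6}$$

The spinor coefficient is $4\kappa=1/15\pi^2$. This agrees with eq. (43) of [6] and replaces the value $1/8\pi$ given in [5].

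## 3 Scalar field

Use units with $d=1$. Write $(g,f)=\int gf$, and let $\|\cdot\|$ be the $L^2$ norm in the flat measure.

### 3.1 The Green function

Fourier transform in Euclidean time and $x_3$, and let $m$ be the modulus of the momentum. The field equation becomes

$$(P+W)\psi=f,\qquad P=-\Delta,\quad W=(me^u)^s,\quad s=2. \tag{7}$$

I keep the letter $s$ because Section 4 uses the same formulas with $s=1$. Since $a_j<1$, we have $W\in L^q_{\rm loc}$ for some $q>2/s$.

Let $G_mf$ be the solution with $\psi\in H^1_{\rm loc}$ and $W^{1/2}\psi\in L^2$. It exists by the Lax–Milgram lemma and corresponds to the usual regular (Friedrichs) condition at the strings. For a cutoff $0\le\eta\le1$, integration by parts gives

$$\operatorname{Re}\int\eta^2\psi^\dagger P\psi\ge-\int|\nabla\eta|^s|\psi|^2. \tag{8}$$

Because $\sum a_j<1$, we can send the cutoff to infinity with $|\nabla\eta|^s=o(W)$. This proves uniqueness and the bound

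$$\|W^{1/2}G_mf\|\le\|W^{-1/2}f\|. \tag{9}$$

Near the observer, flat coordinates are given by

$$w(z)=\int_0^ze^{h},\qquad h(z)=-\int\log(1-z/\zeta)\,d\nu.$$

In all cases below, $h$ is small on $|z|\le3/4$. Point splitting subtracts the flat kernel $E_m=K_0(m|w-w'|)/2\pi$. With $H_m=G_m-E_m$, each $T$ is a finite linear combination of integrals

$$I=\int_0^\infty m^k\,\mathcal DH_m(0,0)\,dm,\qquad k\ge1. \tag{10}$$

Here $\mathcal D$ consists of at most two derivatives in the flat coordinates. In particular,

$$\langle\phi^2\rangle=\frac1{2\pi}\int_0^\infty mH_m(0,0)\,dm,\qquad\langle\dot\phi^2\rangle=-\frac1{4\pi}\int_0^\infty m^3H_m(0,0)\,dm, \tag{11}$$

$$T_{00}=\langle\dot\phi^2\rangle+(\tfrac14-\xi)\Delta\langle\phi^2\rangle,\qquad T_{11}+T_{22}=2\langle\dot\phi^2\rangle+\xi\Delta\langle\phi^2\rangle. \tag{12}$$

Choose a cutoff $\chi$ equal to 1 on $|z|\le1/4$ and supported in $|z|\le1/2$. Put $\chi'(z)=\chi(2z)$. For a source in $|z|<1/8$ we have

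$$G_m=\chi E_m-G_m[P,\chi]E_m.$$

The last term solves the homogeneous equation on $|z|<1/4$. Every such solution satisfies $\chi'\psi=E_m[P,\chi']\psi$. Hence, near the origin,

$$H_m=-E_m[P,\chi']\,G_m\,[P,\chi]E_m,\qquad\text{so that}\qquad\mathcal DH_m(0,0)=(g,G_mf). \tag{13}$$

The functions $f$ and $g$ are explicit and are supported in $1/8\le|z|\le1/2$. They are built from derivatives of $E_m(\cdot,0)$ and $E_m(0,\cdot)$.

For complex $a_j$, continue $h$ and $\bar h$ separately. Then $w\bar w/|z|^2$ stays close to 1, so $f$ and $g$ are holomorphic in the $a_j$. They satisfy

$$\|f\|_\infty+\|g\|_\infty\le\begin{cases}Ce^{-cm},&m\ge1,\\ C(1+|\log m|),&|m|\le1,\end{cases} \tag{14}$$

where the second line holds on any branch of $\log m$. Formula (13) contains no coincidence limit, so no ultraviolet divergence can arise from it.

### 3.2 All orders

We first need a criterion for the Born series. Let $\|V\|_{(q)}$ be the supremum of the $L^q$ norms of $V$ on unit squares. The Hölder and Sobolev inequalities give

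$$\|V\psi\|_{H^{1-s}}\le C_q\|V\|_{(q)}\|\psi\|_{H^1},\qquad q>2/s. \tag{15}$$

The operator $P+1$ is an isometry from $H^1$ onto $H^{1-s}$. Conjugation by $e^{\pm\gamma\langle x\rangle}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$, changes it by $O(\gamma)$. Fix a small $\gamma>0$. If $\|V\|_{(q)}$ is small, the Born series for $(P+1+V)^{-1}$ converges, with or without these weights.

The potential in (7) is not small, because $u$ grows logarithmically. To remove the growth at each scale, change the variable in (10) from $m$ to a length $\ell$:

$$m=\frac1\ell\exp\int\log^+\frac{\ell}{|\zeta|}\,d\nu,\qquad\frac{dm}m=-\big(1-\nu\{|\zeta|<\ell\}\big)\frac{d\ell}\ell. \tag{16}$$

For real $\nu$ with $A<1$ this change is monotone. For real or complex $\nu$ with $A<1$, we have $m=1/\ell$ when $\ell\le1$. When $\ell\ge1$, we have $|m|\le\ell^{A-1}$ and $|\log m|\le2\log\ell$.

In the variable $x=z/\ell$, the operator is $\ell^{-s}(P+e^{sv})$, where

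$$v(x)=-\int\log\frac{|x-\zeta/\ell|}{\max(1,|\zeta|/\ell)}\,d\nu.$$

Put $f_\ell(x)=f(\ell x)$, and similarly for $g$. By (14), and the inclusion $L^r\subset H^{-1}$ for $r$ slightly above 1,

$$S(\ell):=\ell^{2+s}\|e^{\gamma\langle x\rangle}f_\ell\|_{H^{1-s}}\|e^{\gamma\langle x\rangle}g_\ell\|_{H^{-1}}\le\begin{cases}Ce^{-c/\ell},&\ell\le1,\\ C_\varepsilon\ell^\varepsilon,&\ell\ge1.\end{cases} \tag{17}$$

Now let $R\ge2$ and $|x|\le R$. For every $y$,

$$\Big|\log\frac{|x-y|}{\max(1,|y|)}\Big|\le\log2R+\log^+\frac1{|x-y|}.$$

Thus $|v|\le A(\log2R+Z)$, where $Z$ is the average of $\log^+|x-\zeta/\ell|^{-1}$ with respect to $|\nu|/A$. By Jensen's inequality, $e^Z$ has a uniformly bounded integral on unit squares. Using $|e^t-1|\le|t|e^{|t|}$, we obtain

$$\|(e^{\pm sv}-1)\mathbf 1_{|x|<R}\|_{(4)}\le CA\log R\qquad\text{if }A\log R\le c_0, \tag{18}$$

for a small absolute constant $c_0$.

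Put $V_R=(e^{sv}-1)\mathbf 1_{|x|<R}$ and define

$$I_R=\int_0^\infty m^{k+1}\big(1-\nu\{|\zeta|<\ell\}\big)\,\ell^{2+s}\big(g_\ell,(P+1+V_R)^{-1}f_\ell\big)\frac{d\ell}\ell. \tag{19}$$

By (15)–(18), $I_R$ is holomorphic in the $a_j$ for $A\log R<c_0$. I claim that, wherever the terms are defined,

$$|I_R|\le C,\qquad|I_{2R}-I_R|\le Ce^{-cR},\qquad|I-I_R|\le Ce^{-cR}, \tag{20}$$

the last for real $a_j$.

The first bound follows from (17). The second follows from the resolvent identity and the weights, since $V_{2R}-V_R$ vanishes for $|x|<R$.

For the third, the range $\ell<2/R$ contributes $O(e^{-cR})$ to both integrals, by (9), (14) and (17). For $\ell\ge2/R$ the sources lie in $|x|\le R/4$. Let $\psi_R=(P+1+V_R)^{-1}f_\ell$, and let $\tilde\psi_R$ solve the transposed equation with source $g_\ell$. Take $\eta=1$ on $|x|\le R/2$, supported in $|x|\le3R/4$. Put $F=[P,\eta]\psi_R$ and $\tilde F=[P^T,\eta]\tilde\psi_R$.

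The exact inverse $G=(P+e^{sv})^{-1}$ satisfies $Gf_\ell=\eta\psi_R-GF$. Therefore

$$(g_\ell,Gf_\ell)-(g_\ell,\psi_R)=-(\eta\tilde\psi_R,F)+(\tilde F,GF). \tag{21}$$

On the support of $\nabla\eta$ both solutions are exponentially small in $R$. There is no source there, so local elliptic regularity bounds them in $H^s$, and hence bounds $F$ and $\tilde F$ in $L^4$. By (9),

$$|(\tilde F,GF)|\le\|e^{-sv/2}\tilde F\|\,\|e^{-sv/2}F\|,$$

and (18) controls $e^{-sv/2}$ in $L^4$. So $\ell^{2+s}$ times (21) is $O(S(\ell)e^{-cR})$. Integration over $\ell$ completes the proof of (20).

It remains to sum over scales. Put $B_1=I_2$, put $B_j=I_{2^j}-I_{2^{j-1}}$ for $j\geq2$, and let $\theta_j=Aj/c_0$. Cauchy's estimate bounds the term of degree $n$ in $B_j$:

$$|B_j^{(n)}|\le Ce^{-c2^j}\theta_j^n.$$

Hence $I^{(n)}=\sum_jB_j^{(n)}$ converges. It is the limit, as $R\to\infty$, of a finite sum of Born integrals with free propagators.

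Let $J$ be the last index with $\theta_J\le1/2$. The difference $I-\sum_{k<n}I^{(k)}$ has three parts:

- For $j\le J$, the Taylor remainder of $B_j$ is at most $Ce^{-c2^j}\theta_j^n$.
- For $j>J$, the Taylor polynomial of $B_j$ is at most $Ce^{-c2^j}(2\theta_j)^n$.
- The term $I-I_{2^J}$ is at most $Ce^{-c2^J}(2\theta_{J+1})^n$.

The total is at most $(CA)^n\sum_jj^ne^{-c2^j}$. The elementary inequality

$$j\le C\log(n+1)\exp(c2^j/2n)$$

bounds this sum by $(C\log(n+1))^n$. Also $I^{(0)}=0$, since $H_m=0$ in flat space. This proves (A).

### 3.3 Convergence

In the argument above, the domain of holomorphy shrinks as $R$ grows. For a fixed configuration this can be avoided by stretching the radial coordinate at each string and at infinity.

Consider the disjoint discs $|z-z_j|<r_0=1/4\Lambda$, and the exterior region $|z|>r_0=2\Lambda$. Put $a_*=a_j$ in disc $j$, $a_*=\sum a_j$ in the exterior, and $a_*=0$ elsewhere. Let $\tau=1-a_*$.

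In each of these $N+1$ regions, keep the polar angle $\varphi$ and replace the radius $r$ by $\rho$, where

$$r=r_0(\rho/r_0)^{1/\tau},\qquad\omega=r/\rho=(r/r_0)^{a_*}.$$

Elsewhere change nothing and put $\omega=1$. Call the new plane coordinate $y$, and let $\hat u=u+\log\omega$. Then

$$\hat u=-a_j\log\frac{r_0}{|z_j|}-\sum_{i\ne j}a_i\log\Big|1-\frac z{z_i}\Big|\qquad\text{in disc }j,$$

$$\hat u=-\sum_ia_i\log\Big(\frac{r_0}{|z_i|}\Big|1-\frac{z_i}z\Big|\Big)\qquad\text{in the exterior}.$$

Continue $z$ and $\bar z$ separately to small complex $a_j$, at fixed $y$. Since $\operatorname{Re}(1/\tau)>0$, we still have $|r|\le r_0$ in the discs and $|r|\ge r_0$ in the exterior. Consequently $\hat u$ is holomorphic in the $a_j$, and $\sup|\hat u|\le CA\log2\Lambda$ on the whole plane.

The quadratic form of (7) becomes

$$\int\Big(\tau|\partial_\rho\psi|^2+\frac{|\partial_\varphi\psi|^2}{\tau\rho^2}+\frac{m^2e^{2\hat u}}\tau|\psi|^2\Big)d^2y. \tag{22}$$

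It differs from the free form $\|\nabla\psi\|^2+m^2\|\psi\|^2$ by a relative amount $CA\log2\Lambda$, uniformly in $m>0$. If this amount is below $1/2$, the inverse is holomorphic in the $a_j$. For real $a_j$ it is $G_m$.

The supports of $f$ and $g$ are untouched by the stretching. The inequality $\|\psi\|_{L^4}^2\le C\|\psi\|\,\|\nabla\psi\|$ now gives

$$|(g,G_mf)|\le Cm^{-1}\|f\|_\infty\|g\|_\infty.$$

By (14), the integral (10) is bounded and holomorphic for $A\log2\Lambda<c$. Cauchy's estimate proves (B).

### 3.4 The logarithm

Suppose that (3) holds with $o(\log n)$ in place of $\log(n+1)$. If $\xi\ne1/6$, eq. (12) gives the same bound for $\langle\dot\phi^2\rangle$.

Spread a deficit $a$ uniformly on the circle $|z|=1$, and a deficit $b$ on the circle $|z|=L$, with $L$ large. Section 3.2 applies to this measure without change. If the circles are approximated by equally spaced strings, each $I_R$ converges, by dominated convergence. The tails of $\sum_jB_j^{(n)}$ are uniformly small, so the supposed bound on the coefficients holds for the circles too.

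Section 3.3 also applies, with only the exterior stretching, so $\langle\dot\phi^2\rangle$ is holomorphic near $a=b=0$. Define

$$Q(a)=\partial_b\langle\dot\phi^2\rangle\big|_{b=0}=\sum_nQ_na^n.$$

By Bernstein's inequality, $|Q_n|$ is at most $(n+1)2^{n+1}$ times the maximum of the term of degree $n+1$ on $|a|+|b|\le1$. Our supposition therefore implies, for every $\varepsilon>0$ and uniformly in $L$,

$$|Q_n|\le C_\varepsilon\big(\varepsilon\log(n+2)\big)^n. \tag{23}$$

We contradict this by locating a branch point of $Q$.

**An exact formula.** Write $\tau=1-a$, $X=L^\tau/\tau$, $Y=X-a/\tau$ and $\hat K_n(t)=e^tK_n(t)$. Here $Y$ is the proper radius of the outer circle. At $b=0$, matching the radial solutions at $|z|=1$ gives, for $|z|>1$,

$$G_m(0,z)=\frac{e^{ma/\tau}K_0(m|z|^\tau/\tau)}{2\pi D(m)},\qquad D=me^{-m}\big[I_0(m)\hat K_1(m/\tau)+I_1(m)\hat K_0(m/\tau)\big].$$

Insert $\partial_bH_m(0,0)=-\int G_m(0,z)^2\,\partial_bW\,d^2z$ in (11). The result is

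$$Q=-\frac1{4\pi^2}\int_0^\infty e^{-2mY}\frac{m^3\Phi(mX)}{D(m)^2}\,dm, \tag{24}$$

where

$$\Phi(t)=e^{2t}\int_t^\infty K_0(y)^2\log\frac yt\;y\,dy=\tfrac12\big[t^2(\hat K_0^2-\hat K_1^2)+t\hat K_0\hat K_1\big].$$

As a check, $Q(0)=-1/(60\pi^2L^4)$, which agrees with (2) at $\xi=1/4$.

I use the following standard facts [14]. The large-argument expansion of $K_n$ holds in closed subsectors of $|\arg t|<3\pi/2$, and gives $\Phi=(\pi/8t)(1+O(1/t))$ there. The functions $K_0$ and $K_1$ have no zeros in $|\arg t|<\pi$, so $\hat K_n(m/\tau)/\hat K_n(m)=1+O(a)$ for $\operatorname{Re}m\ge0$. The Wronskian identity then gives $D=1+O(a)$ uniformly in that half-plane.

**Continuation.** On the region

$$\Omega=\{1/2<|Y|/L<2,\ -5\pi/4<\arg Y<\pi/4\}$$

we may use $Y$ as the variable, since $a\log L=\log(L/Y)+o(1)$. In particular, $|a|\le5/\log L$ on $\Omega$.

Formula (24) makes $Q$ holomorphic and bounded in the part $|\arg Y|<\pi/4$. Rotating the contour to $m\in i\mathbb R_+$ does the same in the part $\operatorname{Im}Y\le-1/8$. All bounds are uniform in $L$.

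Fix a large $M$. For $|m|\ge M/2$ and $-\pi/4\le\arg m\le5\pi/4$, use

$$i\pi I_n(m)=K_n(me^{-i\pi})-(-1)^nK_n(m)$$

to write $D=D_+(1-\varrho\,e^{-2m})$. The expansion of $K_n$ gives

$$D_+=\sqrt\tau\,\big(1+O(1/m)\big),$$

$$\varrho=\frac{m}{i\pi D_+}\big[\hat K_0(m)\hat K_1(m/\tau)-\hat K_1(m)\hat K_0(m/\tau)\big]=\frac{ia}{4m}\big(1+O(1/m)\big).$$

The last error is uniform in $a$ because the bracket vanishes at $a=0$. Expanding $D^{-2}$, we find that $Q$ is the integral over $[0,iM]$ plus

$$\sum_{j\ge0}\int_{iM}^{i\infty}e^{-2m(Y+j)}\,\Gamma_j\,m^{2-j}\big(1+O(1/m)\big)^{j+1}dm,\qquad\Gamma_j=-\frac{(j+1)(ia/4)^j}{32\pi\tau X}. \tag{25}$$

Let $J=\lfloor L\rfloor$ and $|Y+J|<1/2$. Turn the contour horizontally to the right for $j>J$, and horizontally to the left for $j<J$. These terms, together with the integral over $[0,iM]$, form a bounded holomorphic function in this disc.

In the term $j=J$, the contour may leave $iM$ in any direction between $-\pi/4$ and $5\pi/4$. Hence $Q$ continues, with a uniform bound, to

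$$0<|Y+J|<1/2,\qquad-7\pi/4<\arg(Y+J)<3\pi/4.$$

It thus has two values at $Y=-J+i/J$.

To compute their difference, put $m=iJt/2$. The two contours combine into a Hankel contour, which we take along the arc $|t|=J$ and the rays $\arg t=\pm3\pi/4$. On it, the last factor in (25) is $1+O(1/J)$. We have

$$\Big|\int e^tt^{2-J}dt\Big|=\frac{2\pi}{(J-3)!},$$

and by Stirling's formula $\int|e^tt^{2-J}dt|$ exceeds this by at most a factor $C\sqrt J$. The difference of the two values therefore has modulus

$$|\Gamma_J|\,(J/2)^{3-J}\frac{2\pi}{(J-3)!}\big(1+O(J^{-1/2})\big)\ge e^{-3L\log L}. \tag{26}$$

**The contradiction.** Let $\Pi_n$ be the Taylor polynomial of $Q$ of degree $n$. Since $Q$ is bounded on $|a|\le1/(2\log L)$, we have $|Q-\Pi_n|\le C2^{-n}$ on the disc of half that radius.

Join $Y=L$ to each of the two points above $-J+i/J$ by a chain of $O(\log L)$ discs. The chain follows $|Y|=L$ through the lower half-plane, approaches $-J$ vertically with geometrically shrinking radii, and then goes half way around $-J$. Apply the three-circles theorem at each step. If $|\Pi_n|\le K$ on $\Omega$, this gives at both endpoints

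$$|Q-\Pi_n|\le C(K+1)\,2^{-nL^{-C_1}},$$

where $C_1$ is an absolute constant.

Take $n=\lceil L^{C_1+2}\rceil$ and $\varepsilon=1/(10(C_1+3))$. Then (23) allows $K=2C_\varepsilon$. Since $\Pi_n$ is single valued, the two values of $Q$ differ by $O(2^{-L^2})$. This contradicts (26) for large $L$, and proves (C).

### 3.5 The dipole

Here the constants may depend on the fixed data of (D) and on a small $\varepsilon>0$. Put the observer back at $0$, with $u(0)=0$, and the cluster at $\zeta_0$, with $|\zeta_0|=2$. Multiply all the deficits, including $b$, by $\lambda\in[0,1]$. The main step is to show that each integral in $T_{00}$ is almost affine in $\lambda$:

$$I(\lambda)=e_0+e_1\lambda+O(\alpha^{2-5\varepsilon})\qquad\text{uniformly on }[0,1], \tag{27}$$

with $e_0$ and $e_1$ independent of $\lambda$.

Neutrality gives

$$|u|\le C\alpha\big(1+|z|+|z-\zeta_0|^{-1}\big)\qquad\text{for }|z-\zeta_0|\ge C\alpha,\quad|z|\le c/\alpha.$$

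Choose $q$ slightly above $2/s$. By scaling, $u$ and $e^{s\lambda u}$ have $L^q$ norms $O(\alpha^{2/q})$ on the disc $|z-\zeta_0|\le C\alpha$. Put $R=\alpha^{-\varepsilon}$ and divide the $m$ integral into three ranges.

**Large $m$.** The range $m>R/8$ contributes $O(e^{-cR})$, by (9) and (14).

**Small $m$.** For $m<\alpha^{1-2\varepsilon}$, use the Poincaré inequality

$$\int_{|z|<1}|\psi|^2\le C\log L\,\|\nabla\psi\|^2+CL^{-2}\int_{L<|z|<2L}|\psi|^2.$$

Take $L=(\alpha m)^{-C}$, with $C$ so large that $W\ge L^{-2}$ on the annulus. This is possible because $b<1$. The energy identity for (7) then gives

$$|(g,G_mf)|\le C\log(1/\alpha m)\,\|f\|_\infty\|g\|_\infty.$$

This range contributes $O(\alpha^{2-5\varepsilon})$.

**Intermediate $m$.** Set $x=mz$ and $V=(e^{s\lambda u}-1)\mathbf 1_{|x|<R}$. The estimates on $u$ give

$$\|V\|_{(q)}\le C\big(\alpha^{1-2\varepsilon}+\alpha^{1-\varepsilon}/m\big)\le C\alpha^\varepsilon. \tag{28}$$

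The Born series therefore converges, although the tensions are not small. The cluster lies away from the annulus used in (21), so truncation at $R$ costs only an exponentially small error. By (17) and (28), the Born terms of order two and higher contribute at most

$$C\int m^kS(1/m)\|V\|_{(q)}^2\,dm=O(\alpha^{2-4\varepsilon}).$$

In the first Born term, replace $e^{s\lambda u}-1$ by $s\lambda u$. On $|z-\zeta_0|\le1$ the difference has $L^1$ norm $O(\alpha^2|\log\alpha|)$. There the free solutions with sources $f$ and $g$ are bounded by $C(1+|\log m|)$ times the suprema of the sources. Elsewhere in $|x|<R$ the difference is $O(\alpha^2(1+R/m)^2)$, which is estimated like the second Born term. Both errors are within (27).

Finally, $h=O(\alpha)$ on $|z|\le3/4$. So $f$ and $g$ are affine in $\lambda$ up to $O(\alpha^2)$ times the bounds (14), and their linear parts are $O(\alpha)$ times those bounds. Dropping products of two small factors leaves an affine function of $\lambda$. This proves (27).

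Now take $0\le\lambda\le\alpha^\varepsilon$ and fix $n\ge2/\varepsilon$. The uniform bound of Section 3.2 gives

$$I(\lambda)=\sum_{k=1}^{n-1}\lambda^kI^{(k)}+O(\alpha^2).$$

Subtracting (27) leaves a polynomial of fixed degree that is $O(\alpha^{2-5\varepsilon})$ on $[0,\alpha^\varepsilon]$. Its first two coefficients show that $e_0$ and $e_1-I^{(1)}$ are $O(\alpha^{2-6\varepsilon})$.

Setting $\lambda=1$ in (27), we obtain

$$T_{00}=T^{(1)}_{00}+O(\alpha^{2-6\varepsilon}).$$

Expanding (2) about the cluster gives (5), since $\varepsilon$ is arbitrary. The normalization factor $e^{-4u(z)}=1+O(\alpha)$ affects only the error term. This proves (D).

## 4 Spin 1/2 case

The same proofs apply to the Dirac field once their ingredients are replaced as follows.

**The operator.** After the Fourier transform, multiply the Euclidean Dirac operator by $-i\gamma\cdot k/m$, where $k$ is the longitudinal momentum. It splits into two copies of a two-dimensional massive Dirac operator. Rescaling the spinor by $e^{u/2}$ removes the spin connection and gives (7) with

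$$P=\sigma_1\partial_1+\sigma_2\partial_2,\qquad W=me^u,\qquad s=1.$$

Again require $\psi\in H^1_{\rm loc}$ and $W^{1/2}\psi\in L^2$. At an excess angle a boundary condition must be chosen. This is the one obtained by rounding off the core, as the construction below shows.

Since $P$ is anti-Hermitian,

$$\operatorname{Re}\int\eta^2\psi^\dagger P\psi=-\int\eta\,\nabla\eta\cdot\psi^\dagger\sigma\psi.$$

This proves (8), and with it (9) and uniqueness.

For existence, replace $W$ by $W_n=\min(n,\max(W,1/n))$. Then $P+W_n$ is invertible from $H^1$ to $L^2$, and its solutions obey (9). They are bounded in $H^1_{\rm loc}$ away from the strings. On a small disc around a string, use $\|\nabla(\eta\psi)\|=\|P(\eta\psi)\|$. The potential term can be absorbed by Sobolev's inequality, because the $L^q$ norm of $W$ on that disc is small and $q>2$. A weak limit gives $G_mf$.

Conjugation by $\sigma_3$ gives the solution for the opposite sign of $m$. Thus $G_m$ is the resolvent of a skew-adjoint realization of the transverse Dirac operator.

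**The subtraction.** With $U=\operatorname{diag}(e^{h/2},e^{\bar h/2})$, the flat kernel is

$$E_m(z,z')=\frac1{2\pi}\,U(z)\big[(m-P_w)K_0(m|w-w'|)\big]U(z')^\dagger.$$

In the parallel spin frame, the stress tensor again has the form (10). The transverse components have $k=1$ and one derivative. The energy density is

$$T_{00}=\frac1{2\pi}\int_0^\infty m^2\operatorname{tr}H_m(0,0)\,dm. \tag{29}$$

Equations (13) and (14) hold for each matrix entry.

**All orders.** We have $\|(P+1)\psi\|^2=\|\nabla\psi\|^2+\|\psi\|^2$, and (15) holds for $q>2$. Section 3.2 therefore applies with $s=1$ and proves (A).

**Convergence.** In the coordinates of Section 3.3, treat the spinor components as functions. Then

$$\omega(P+W)=P_y-a_*\sigma_\rho\partial_\rho+me^{\hat u}, \tag{30}$$

where $\sigma_\rho$ is the radial Pauli matrix. This differs from $P_y+m$ by a relative amount $CA\log2\Lambda$, uniformly in $m$. So its inverse is holomorphic in the $a_j$ and has $L^2$ norm at most $C/m$.

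For real $a_j$, the weights $e^{\gamma m\langle y\rangle}$ show that the solution decays exponentially. The stretching preserves finiteness of the Dirichlet integral, so the solution is $G_mf$. The rest of Section 3.3 proves (B).

**The dipole.** Only the estimate for small $m$ in Section 3.5 changes. Here (9) gives

$$|(g,G_mf)|\le Cm^{-1}\|f\|_\infty\|g\|_\infty.$$

Since (29) has $k=2$, the range $m<\alpha^{1-2\varepsilon}$ again contributes $O(\alpha^{2-5\varepsilon})$. This proves (D).

## 5 Conclusion

The finiteness found at first order in [4,5] holds at every order, and the resulting series converges to the exact stress tensor. Its accuracy is controlled by the total absolute deficit alone, however many strings there are and however closely they are spaced. The logarithm in (3) comes from repeated scattering: the branch point $Y=-J$ in Section 3.4 is where the length $2(Y+J)$ of a multiply reflected path vanishes.

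The dipole law has a geometric reading. Take $b=0$ and rescale. Then (5) gives the far field of any neutral cluster, with error $O(|z|^{-6+\varepsilon})$. At infinity the flat coordinate is $w=z+p\log z+\dots$, so the cluster is an edge dislocation with Burgers vector of length $2\pi|p|$. For two strings $\pm a$, with $0<a<1$, joined by a segment of proper length $l$, Euler's beta integral gives $|p|=l\sin(\pi a)/\pi$. The whole effect of finite tension on the leading term is thus to replace $a$ by $\sin(\pi a)/\pi$.

I have not computed numerical values for $c$ and $C$. Optimality of the logarithm is proved only for the scalar field with $\xi\ne1/6$. The non-static metrics proposed in [5] are not treated here.
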